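# Transversals of Latin squares: a counterexample to the duplex partition conjecture, and NP-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Rodney and Wanless that every Latin square of order $n$ has $\lfloor n/2\rfloor$ disjoint duplexes. It fails at order $64$. At every large order, odd or even, there is a Latin square in which disjoint plexes of bounded degree must miss a positive fraction of the cells. We also prove that it is NP-complete to decide whether a Latin square has a transversal, whether it has an orthogonal mate, and whether its transversal polytope has the maximal dimension $(n-1)(n-2)$.

## 1. Introduction

The *lines* of a Latin square are its rows, columns and symbol classes. A *$d$-plex*, or plex of *degree* $d$, is a set of cells meeting every line exactly $d$ times. A $1$-plex is a *transversal* and a $2$-plex is a *duplex*. A *partial transversal* meets every line at most once. A Latin square has an orthogonal mate exactly when it can be partitioned into transversals.

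The *transversal polytope* $\mathcal T(L)$ is the convex hull of the incidence vectors of the transversals of $L$. Its dimension is at most $(n-1)(n-2)$. Lee [12] proved equality for the tables of abelian groups that have a transversal, and asked for which Latin squares equality holds. This paper concerns arbitrary Latin squares.

### Partitions into plexes

Ryser conjectured that every Latin square of odd order has a transversal, and Rodney that every Latin square has a duplex. The following common strengthening is due to Wanless [17], [18, Conjecture 5], and is also attributed to Rodney (see [15]).

**Duplex partition conjecture.** *Every Latin square of order $n$ has $\lfloor n/2\rfloor$ disjoint duplexes. Equivalently, every Latin square can be partitioned into duplexes and transversals.*

The conjecture holds for $n\le8$ and, given the now proved Hall–Paige conjecture, for all group tables (see [18]). It holds for almost all Latin squares, by Bowtell and Montgomery [1]. For arbitrary squares, the best result towards Ryser's conjecture is Montgomery's partial transversal of size $n-1$ for large $n$ [13]. Known obstructions concern transversals and plexes of odd degree [4, 6, 19].

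**Theorem 1.**

(a) *There is a Latin square of order $64$ that cannot be partitioned into duplexes.*

(b) *For every $k\ge1$ and every $n\ge 8(4k)^{14}$ there is a Latin square of order $n$ in which every family of disjoint plexes, each of degree at most $k$, leaves more than $n^2/\bigl(32(4k)^{13}\bigr)$ cells uncovered.*

Thus the conjecture fails for all large $n$, and even its asymptotic form, with $(\frac12-o(1))n$ duplexes, is false. Replacing $2$ by a larger constant does not repair it: in some squares, every partition into plexes has a part of degree $\Omega(n^{1/14})$. Theorem 1 does not decide Ryser's conjecture or Rodney's conjecture on a single duplex.

### Complexity

Completing a partial Latin square is NP-complete [2], and finding a largest rainbow matching in an edge-coloured bipartite graph is NP-hard (see [11]). As Lee notes [12], no such result was known for transversals of Latin squares. To my knowledge, the complexity of deciding whether an orthogonal mate exists was also open.

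**Theorem 2.** *It is NP-hard to distinguish Latin squares with no transversal from Latin squares with $\dim\mathcal T(L)=(n-1)(n-2)$. Hence it is NP-complete to decide whether $L$ has a transversal, and NP-complete to decide whether $\dim\mathcal T(L)=(n-1)(n-2)$.*

**Theorem 3.** *It is NP-complete to decide whether a Latin square has an orthogonal mate.*

The input is the full $n\times n$ array. Membership in NP is clear; for the dimension, a certificate is a list of affinely independent transversals. So Lee's question has no answer that can be tested in polynomial time, unless $\mathrm P=\mathrm{NP}$.

Joining two cells when they share a line gives a strongly regular graph. Its independent sets of size $n$ are the transversals, and its $n$-colourings are the orthogonal mates. Therefore *the independence number and the chromatic number are NP-hard to compute on strongly regular graphs.*

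One step of the proof also settles, for large orders, the nonabelian case left open in [12].

**Proposition 4.** *If the table $L$ of a sufficiently large group has a transversal, then $\dim\mathcal T(L)=(n-1)(n-2)$.*

## 2. Two known tools

For a function $f$ on cells and a set $P$ of cells, write $f(P)=\sum_{e\in P}f(e)$. The first tool is the Delta lemma [4, 6, 19].

**Lemma 5.** *Let $L$ be a Latin square indexed by $\mathbb Z_n$, and let $\Delta$ be an integer function with $L(x,y)\equiv x+y+\Delta(x,y)\pmod n$. Every $d$-plex $P$ satisfies*
$$\Delta(P)\equiv-d\binom n2\pmod n .$$
*In particular, $\Delta(P)$ is an integer multiple of $n/2$. It is a multiple of $n$ if $d=2$, and an odd multiple of $n/2$ if $d=1$ and $n$ is even.*

*Proof.* Over $P$, each of $x$, $y$ and $L(x,y)$ sums to $d\binom n2$ modulo $n$. ∎

The second tool is used only in Section 5. It follows from the case $p=1$ of [14, Theorem 1.1].

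**Theorem 6 (Müyesser–Pokrovskiy).** *Let $\Gamma$ be a group of sufficiently large order $n$. Let $X,Y,Z\subseteq\Gamma$ have the same size, at least $n-n^{3/4}$, and suppose $\sum X+\sum Y=\sum Z$ in the abelianization of $\Gamma$. Then the table of $\Gamma$ has a partial transversal with row set $X$, column set $Y$ and symbol set $Z$.*

## 3. Sierpiński squares: proof of Theorem 1

We construct a square in which $\Delta$ has a positive total, but no plex of small degree can reach $\Delta(P)=n/2$. By Lemma 5, all such plexes then have $\Delta(P)\le0$, so they cannot partition the square.

The construction comes from the Sierpiński gasket, through Drápal's correspondence between triangle dissections and Latin trades [3]. We verify it directly.

### 3.1 The basic square

Let $p=2^h$ and let $q$ be a multiple of $p$. For $x\in\mathbb Z_q$, let $[x]\subseteq\{0,\dots,h-1\}$ be the set of positions of the ones in the binary expansion of $x\bmod p$. Define
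$$
D(x,y)=\begin{cases}
1&\text{if }[x]\cap[y]=\emptyset,\\
-2^j&\text{if }[x]\cap[y]=\{j\}\text{ and }j=\min([x]\cup[y]),\\
0&\text{otherwise,}
\end{cases}
$$
and put $Q(x,y)=x+y+D(x,y)\in\mathbb Z_q$.

**Lemma 7.** *$Q$ is a Latin square, and the sum of $D$ over all cells is $q^2/p$.*

*Proof.* If $[x]=\emptyset$, then $D(x,y)=1$ for all $y$. So row $x$ is a permutation, and $D$ sums to $q$ on it. There are $q/p$ such rows.

Otherwise let $j=\min[x]$. Then $D(x,y)\ne0$ exactly when
$$y=y_0+i,\qquad 2^{j+1}\mid y_0,\qquad [y_0]\cap[x]=\emptyset,\qquad 0\le i\le2^j .$$
Here $D=1$ for $i<2^j$, and $D=-2^j$ for $i=2^j$. Thus $y\mapsto y+D(x,y)$ cyclically permutes each of the disjoint intervals $\{y_0,\dots,y_0+2^j\}$ and fixes everything else. So row $x$ is a permutation, and $D$ sums to $0$ on it.

Since $Q$ is symmetric, its columns are permutations too. ∎

Call a cell *positive* if $D=1$. All other cells have $D\le0$. If a positive cell $(x,y)$ has symbol $s$, then $-s\equiv(p-1)-x-y\pmod p$. Hence
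$$[x],\ [y],\ [-s]\quad\text{partition}\quad\{0,\dots,h-1\}.\tag{1}$$

### 3.2 Proof of Theorem 1(a)

Take $q=p=64$, and let $u(t)=\max(3-|[t]|,0)$. Then
$$\sum_{t\in\mathbb Z_{64}}u(t)=3\cdot1+2\cdot6+1\cdot15=30 .$$
Give a cell $(x,y)$ with symbol $s$ the nonnegative weight $u(x)+u(y)+u(-s)$. By (1), a positive cell has weight at least $9-6=3$.

A duplex $P$ has total weight $2\cdot3\cdot30=180$, so it contains at most $60$ positive cells. Thus $D(P)\le60$. By Lemma 5, $D(P)$ is a multiple of $64$, so $D(P)\le0$. But $D$ sums to $64$ over the whole square, so the square is not a disjoint union of duplexes. ∎

### 3.3 Proof of Theorem 1(b)

Let $\gamma=3/2^{5/3}$. Since $3^{39}<2^{62}$, we have $\gamma<2^{-1/13}$. The next estimate is the counting step familiar from the cap set problem [5].

**Lemma 8.** *A set of cells of $Q$ that meets every line at most $d$ times contains at most $dq\gamma^h$ positive cells.*

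*Proof.* Let $u(t)=2^{h/3-|[t]|}$. Then $\sum_tu(t)=(q/p)\,2^{h/3}(3/2)^h=q\gamma^h$. On a positive cell, (1) gives $u(x)u(y)u(-s)=1$, so $u(x)+u(y)+u(-s)\ge3$ by the AM–GM inequality. The sum of $u(x)+u(y)+u(-s)$ over the given set is at most $3dq\gamma^h$. ∎

Let $p=2^h$ be the least power of two with $p\ge(4k)^{13}$. Then
$$p<2(4k)^{13},\qquad \gamma^h<\frac1{4k},\qquad n>16kp .$$
Let $q$ be the largest multiple of $p$ with $q\le n/(16k)$. Then $q>n/(32k)$. We implant $Q$ in the addition table of $\mathbb Z_n$.

For $i\in\mathbb Z$, put $\alpha(i)=\lfloor in/q\rfloor$. Consecutive values differ by at least $16$, and
$$\alpha(i+q)=\alpha(i)+n,\qquad \kappa(i,j):=\alpha(i+j)-\alpha(i)-\alpha(j)\in\{0,1\}.$$

*Step 1: create a subsquare.* For each $0\le i<q$, do the following with $a=\alpha(i)$. The rows $a-1,a,a+1$ define a cubic bipartite graph, in which column $y$ is joined to the symbols $y+a-1$, $y+a$ and $y+a+1$.

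In row $a$, swap the entries in columns $\alpha(j)$ and $\alpha(j)+1$ for every $0\le j<q$ with $\kappa(i,j)=1$. The new row is a perfect matching of the cubic graph. The remaining $2$-regular bipartite graph splits into two perfect matchings, which we use as the new rows $a-1$ and $a+1$.

The result is a Latin square. If cell $(a+\epsilon,y)$ holds $y+a+\epsilon'$, where $\epsilon,\epsilon'\in\{-1,0,1\}$, set $\Delta=\epsilon'-\epsilon$ there. Set $\Delta=0$ in all other rows. Then $\Delta$ sums to zero in every column. The cell $(\alpha(i),\alpha(j))$ holds $\alpha(i+j)$, so these $q^2$ cells form a subsquare.

*Step 2: replace the subsquare by $Q$.* In cell $(\alpha(i),\alpha(j))$, put the symbol $\alpha(i+j+D(i,j))$ and redefine
$$\Delta=\alpha\bigl(i+j+D(i,j)\bigr)-\alpha(i)-\alpha(j)\ \le\ 2+\frac nqD(i,j).$$
Call the resulting Latin square $L$.

The function $\alpha(t)-tn/q$ has period $q$. For fixed $i$, both $i+j$ and $i+j+D(i,j)$ run over all residues modulo $q$. So the total of $\Delta$ over $L$ is
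$$\sum_{i,j}\Bigl(\alpha\bigl(i+j+D(i,j)\bigr)-\alpha(i+j)\Bigr)=\frac nq\sum_{i,j}D(i,j)=\frac{nq}p.\tag{2}$$

*Step 3: bound the plexes.* We have $\Delta\le0$ outside the $2q$ rows $\alpha(i)-1$ and $\alpha(i)$. In those rows $\Delta\le2$, except on the positive cells of $Q$, where $\Delta\le2+n/q$. By Lemma 8, every $d$-plex $P$ with $d\ge1$ satisfies
$$\Delta(P)\le d\,(4q+n\gamma^h)<\frac{dn}{2k}.\tag{3}$$
If $d\le k$, Lemma 5 now forces $\Delta(P)\le0$.

Remove any family of disjoint plexes of degree at most $k$. The remaining cells form a plex $R$, of degree $r$ say, and (2) gives $\Delta(R)\ge nq/p$. By (3),
$$r>\frac{2kq}p>\frac n{16p}>\frac n{32(4k)^{13}} .$$
Since $|R|=rn$, the theorem follows. ∎

In polyhedral terms, the inequality $\sum_e\Delta(e)x_e\le0$ holds for all plexes of degree at most $k$ but fails for the all-ones vector. So these squares do not even have a fractional partition into such plexes.

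## 4. Triangle covers

Both hardness proofs start from the same problem. A simple tripartite graph with parts $V_0,V_1,V_2$ is *balanced* if the three pairs of parts span equally many edges. A *$\lambda$-cover* is a multiset of triangles that contains every edge exactly $\lambda$ times.

We need the next lemma for $\lambda=1$ and $\lambda=4$. The case $\lambda=1$ is due to Holyer [8] and Colbourn [2].

**Lemma 9.** *For each fixed $\lambda\ge1$, it is NP-hard to decide whether a balanced tripartite graph has a $\lambda$-cover.*

*Proof.* We reduce from EXACT COVER [9]: given a family $\mathcal F$ of nonempty subsets of $X$, decide whether some subfamily partitions $X$. The three parts are given by colours modulo $3$.

For each $a\in X$, take a hexagon $H_a$ coloured $0,1,2,0,1,2$. The hexagons are disjoint apart from one common vertex of colour $0$. For each $S\in\mathcal F$, put $\ell=6\lambda|S|$ and do the following, with indices modulo $\ell$.

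- Choose a closed walk $(w_i)$ that goes $\lambda$ times around each $H_a$ with $a\in S$, where $w_i$ has colour $i$.
- Add a new *windmill*, consisting of $\ell/3$ triangles with one common vertex. Let $(w_i')$ be an Euler tour starting at that vertex, and give $w_i'$ colour $i$.
- Add a new $\ell$-cycle $(u_i)$. Give $u_i$ colour $i+2$, and join it to $w_i,w_{i+1},w_i',w_{i+1}'$.

The only triangles are the windmill triangles and, for each $S$,
$$A_i=u_iw_iw_{i+1},\quad B_i=u_iu_{i+1}w_{i+1},\quad A_i'=u_iw_i'w_{i+1}',\quad B_i'=u_iu_{i+1}w_{i+1}' .$$
The graph is balanced, because its edges split into the hexagons and the triangles $B_i$ and $A_i'$.

Every edge outside the hexagons lies in exactly two triangles. These edges are all covered $\lambda$ times exactly when, for each $S$, there is $x_S\in\{0,\dots,\lambda\}$ such that

- the $A_i$, the $B_i'$ and the windmill triangles have multiplicity $x_S$;
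- the $B_i$ and the $A_i'$ have multiplicity $\lambda-x_S$.

Each edge of $H_a$ is then covered $\lambda\sum_{S\ni a}x_S$ times. So $\lambda$-covers correspond to exact covers. ∎

## 5. Transversals: proof of Theorem 2

### 5.1 A rigidity lemma

Call a real function on the cells of $L$ *additive* if it has the form $f_1(x)+f_2(y)+f_3(L(x,y))$. The mean-zero functions of the row, of the column and of the symbol are mutually orthogonal, so the additive functions form a space of dimension $3n-2$.

Hence $\dim\mathcal T(L)=n^2-(3n-2)=(n-1)(n-2)$ as soon as $L$ has a transversal and every function with the same sum on all transversals is additive.

**Lemma 10.** *Let $\Gamma$ be a group of order $n$, and let $S\subseteq\Gamma$ satisfy $8(18+3|S|)<n$. Let $\psi$ be a real function on the cells of the group table in the rows outside $S$. Suppose that $\psi(M)=\psi(M')$ whenever $M$ and $M'$ are four-cell partial transversals in those rows that meet the same lines. Then $\psi$ is the restriction of an additive function.*

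*Proof.* Subtract from $\psi$ its orthogonal projection onto the restrictions of additive functions, and extend it by zero to the rows in $S$. Now $\psi$ sums to zero on every line. We must show that $\psi=0$.

Choose $(x,y)$ with $x\notin S$ maximizing $\mu=|\psi(x,y)|$. Take independent uniform $u,v,t\in\Gamma$, and consider the lists
$$M=\bigl((x,y),(u,v),(xt,t^{-1}v),(ut,t^{-1}y)\bigr),$$
$$M'=\bigl((x,v),(u,y),(xt,t^{-1}y),(ut,t^{-1}v)\bigr).$$
They use the same rows, columns and symbols. Each listed cell other than the first is uniformly distributed on a line or on the whole table. So $Z=\psi(M)-\psi(M')$ has expectation $\psi(x,y)$.

We have $Z=0$ unless a row lies in $S$, or two of the four rows, columns or symbols coincide. This has probability at most $(3|S|+18)/n$. Since $|Z|\le8\mu$, we get $\mu\le8\mu(18+3|S|)/n$. Thus $\mu=0$. ∎

*Proof of Proposition 4.* The existence of a transversal gives $\sum\Gamma=0$ in the abelianization. By Theorem 6, every four-cell partial transversal $M$ extends to a transversal. In that transversal, $M$ can be replaced by any partial transversal $M'$ meeting the same lines. So Lemma 10, with $S=\emptyset$, applies to every function with the same sum on all transversals. ∎

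### 5.2 The construction

Let $G$ be a balanced tripartite graph with $m_0\ge2$ edges between each two parts. By adding isolated vertices, assume that each part is labelled $\{0,\dots,N-1\}$, where $N$ exceeds a sufficiently large absolute constant. Put
$$B=2N^3,\qquad K=N^6,\qquad g=40K,\qquad m=gm_0,\qquad A=2m+K(K+1),$$
and define the even number $n$ by
$$n/2=A+m-g+1 .\tag{4}$$
Then $m\le40N^8$ and $n=(2+o(1))N^{12}$.

For $0\le t<g$ and $(u,v,w)\in V_0\times V_1\times V_2$, let
$$r=4\bigl(u+N(N-v)+tB\bigr),\qquad c=4\bigl(Nv+N^2w+tB\bigr).$$
Then $r+c=4\bigl(u+N^2(w+1)+2tB\bigr)$. The numbers $r$, $c$ and $r+c$ are $O(N^9)$. They are injective functions of $(t,u,v)$, $(t,v,w)$ and $(t,u,w)$ respectively.

Call $r$ a *middle row* if $uv$ is an edge. There are $m$ middle rows. Call $(r,c)$ *marked* if $uvw$ is a triangle. A *selection* is a set of marked pairs with distinct values of $r$, distinct values of $c$ and distinct values of $r+c$. A selection amounts to one family of edge-disjoint triangles for each $t$. Therefore:

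- if $G$ has a $1$-cover, there is a selection of size $m$;
- otherwise every selection has size at most $m-g$.

Modify the addition table of $\mathbb Z_n$ as follows. The three-row pattern in steps 1 and 2 is adapted from Ghafari and Wanless [7].

1. For each middle row $r$, swap rows $r-1$ and $r+1$ in all even columns.
2. For each marked $(r,c)$, the cells $\{r-1,r\}\times\{c,c+1\}$ now form a subsquare on the symbols $r+c$ and $r+c+1$. Interchange these two symbols in it.
3. For $1\le j\le K$, swap rows $n/2-j$ and $n/2+j$ in all even columns.

In the cyclic table, two rows of equal parity hold the same set of symbols in the even columns. So the result is a Latin square $L$, and it is computable in polynomial time.

Call the $s=3m+2K=O(n^{2/3})$ rows in the table below *special*, and the others *ordinary*. We can take $\Delta=0$ on the ordinary rows and the following values on the special rows.

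| Row | Values of $\Delta$ |
|---|---|
| $r-1$ | $0,1,2$ |
| $r$ | $1$ at $(r,c)$ and $-1$ at $(r,c+1)$ for marked $(r,c)$; otherwise $0$ |
| $r+1$ | $0,-2$ |
| $n/2-j$ | $0,2j$ |
| $n/2+j$ | $0,-2j$ |

A middle row contains at most $N$ marked pairs. So each even value in the table occurs at least $n/2-N$ times in its row. Over the special rows that are not middle rows, the maxima of $\Delta$ sum to $A$ and the minima sum to $-A$.

### 5.3 If $G$ has no $1$-cover, then $L$ has no transversal

Suppose $T$ is a transversal. Its cells with $\Delta=1$ in middle rows come from a selection, and so do its cells with $\Delta=-1$. Hence $|\Delta(T)|\le A+m-g<n/2$, by (4). This contradicts Lemma 5.

### 5.4 If $G$ has a $1$-cover, then the dimension is maximal

**Claim 1.** *A partial transversal $R$ that meets every special row, with $|R|\le s+4$ and $\Delta(R)=\pm n/2$, extends to a transversal.*

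Let $X,Y,Z$ be the unused rows, columns and symbols. Then
$$\textstyle\sum Z-\sum X-\sum Y\equiv-\binom n2-\Delta(R)\equiv0\pmod n .$$
On the rows in $X$, the square $L$ agrees with the cyclic table. So Theorem 6 proves the claim.

**Claim 2.** *Let $F$ be a set of at most six cells, let $\sigma$ be an integer with $|\sigma|\le8K$, and let $\epsilon=\pm1$. There is a partial transversal $R$, consisting of one cell from each special row that misses $F$, such that $R$ shares no line with $F$ and $\Delta(R)=\epsilon n/2-\sigma$.*

In each non-middle special row that misses $F$, prescribe the value of $\Delta$ that maximizes $\epsilon\Delta$. These values are even, and they total $\epsilon A'$ with $A-12K\le A'\le A$. Put $b=n/2-\epsilon\sigma-A'$. By (4),
$$0\le m-g+1-8K\le b\le m-g+1+20K\le m-18 .$$

A selection of size $m$ gives a partial transversal of $m$ cells in the middle rows, all with $\Delta=\epsilon$. At most $18$ of them share a line with $F$. Put $b$ of the others in $R$, and prescribe $\Delta=0$ in the remaining middle rows that miss $F$.

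Now choose cells with the prescribed values greedily. Each row offers at least $n/2-N$ such cells, of which at most $2(s+6)$ are excluded by a column or a symbol. This proves Claim 2.

By the two claims, $L$ has transversals with $\Delta(T)=n/2$ and transversals with $\Delta(T)=-n/2$. Let $\psi$ have the same sum on all transversals. We show that $\psi$ is additive.

*Ordinary rows.* By the claims, every four-cell partial transversal in the ordinary rows extends to a transversal. So Lemma 10 applies, with $S$ the set of special rows. After subtracting an additive function of $L$, we may assume that $\psi=0$ on the ordinary rows.

*Special rows.* Let $M$ and $M'$ be partial transversals occupying the same set of at most three special rows, with $\Delta(M)=\Delta(M')$. Apply Claim 2 with $F=M\cup M'$ and $\sigma=\Delta(M)$. By Claim 1, both $M\cup R$ and $M'\cup R$ extend to transversals by cells in ordinary rows. Hence
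$$\psi(M)=\psi(M').\tag{5}$$

The one-row case of (5) shows that, within a special row, $\psi$ is constant on the cells with $\Delta=0$. Subtract a constant from each special row, so that $\psi=0$ wherever $\Delta=0$.

Now (5) holds for all partial transversals $M,M'$ in special rows with $|M|+|M'|\le3$ and $\Delta(M)=\Delta(M')$. Indeed, we can pad both with cells having $\Delta=0$ until they occupy the same rows.

Taking $|M|=|M'|=1$ gives $\psi=\phi\circ\Delta$ for some function $\phi$ with $\phi(0)=0$. Each of the pairs
$$(a,b)=(1,1),\qquad(1,-1),\qquad(2,2j)\ \ (1\le j<K),\qquad(2j,-2j)\ \ (1\le j\le K)$$
occurs as the values of $\Delta$ on two cells with no common line. For the first two pairs, use two different members of a selection. So $\phi(a+b)=\phi(a)+\phi(b)$ for all these pairs, and therefore $\psi=\phi(1)\Delta$.

Finally, both $n/2$ and $-n/2$ occur as $\Delta(T)$, so $\phi(1)=0$. Thus the original $\psi$ was additive, and $\dim\mathcal T(L)=(n-1)(n-2)$. Together with Section 5.3 and Lemma 9, this proves Theorem 2. ∎

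## 6. Orthogonal mates: proof of Theorem 3

Let $V=\mathbb F_2^{2d}$, let $n=4^d$, and let $C$ be the addition table of $V$. We first prove two extension lemmas by local switches in an algebraic template, in the spirit of Keevash [10].

### 6.1 Extension lemmas

**Lemma 11.** *Let $A_1,A_2,\dots$ be disjoint nonempty partial transversals of $C$, with $M$ cells in total, where $n\ge200M^2$. Then $C$ has a partition into transversals in which each $A_j$ lies in one part, and different $A_j$ lie in different parts.*

*Proof.* Two cells of the same $A_j$ have a difference $(a,b)$ with $a$ and $b$ distinct and nonzero. Identify $V$ with $\mathbb F_4^d$ by a uniformly random additive isomorphism. Then $a$ and $b$ are $\mathbb F_4$-dependent with probability $2/(n-2)$. So we can fix an identification under which all such pairs are independent.

Take $\omega\in\mathbb F_4\setminus\mathbb F_2$, and colour the cells by $\chi(x,y)=x+\omega y$. The colour classes are transversals. Choose independent uniform $t_j\in V$. For $e\in A_j$, put
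$$u_e=t_j+\chi(e),\qquad B_e=e+\{(\alpha u_e,\beta u_e):\alpha,\beta\in\mathbb F_4\}.$$
If $B_e$ meets $B_{e'}$, where $e\ne e'$, then for one of $256$ quadruples of scalars,
$$e+e'=(\alpha u_e+\alpha'u_{e'},\ \beta u_e+\beta'u_{e'}).\tag{6}$$
When the right side depends on the $t_j$, equation (6) has probability at most $1/n$. The right side is constant in only two cases.

- The cells lie in different $A_j$, and all four scalars vanish. Then (6) fails because $e\ne e'$.
- The cells lie in the same $A_j$, and $(\alpha,\beta)=(\alpha',\beta')$. Then the two coordinates on the right are $\mathbb F_4$-dependent, so (6) fails.

Since $257\binom M2<n$, we can choose the $t_j$ to be distinct and the $B_e$ to be pairwise disjoint.

If $u_e\ne0$, then $B_e$ is a subsquare of order four, and each colour in $\chi(e)+\mathbb F_4u_e$ occupies a transversal of it. Adding $u_e$ to all colours on $B_e$ permutes these four colours, so every colour class remains a transversal of $C$. Do this for every $e$. Then every cell of $A_j$ has colour $t_j$. ∎

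**Lemma 12.** *Let $L$ be a Latin square on $V$ that differs from $C$ exactly on a set $E$ of cells, where $n\ge10^5|E|^2$. For $e=(x,y)\in E$, write $p(e)=L(x,y)$ and $q(e)=x+y$. Suppose $E$ is partitioned into sets $S_j$ such that*

- *the cells of $S_j$ lie in distinct rows and distinct columns;*
- *the $2|S_j|$ symbols $p(e),q(e)$ with $e\in S_j$ are distinct and sum to zero.*

*Then $L$ has an orthogonal mate.*

*Proof.* We construct two partitions $(A_i)$ and $(A_i')$ of one small set of cells containing $E$. They will have the property that $A_i$, read in $C$, and $A_i'$, read in $L$, are partial transversals with the same rows, columns and symbols.

*Auxiliary symbols.* Every symbol occurs equally often in $L$ and in $C$. So there is a permutation $\pi$ of $E$ with $q(\pi e)=p(e)$. Put $S_j'=\pi^{-1}(S_j)$. Then $p(S_j')=q(S_j)$, and $S_j'$ is disjoint from $S_j$.

For each $e\in E$, choose $a(e),b(e),c(e)\in V$ with sum $p(e)$, so that these $3|E|$ symbols are distinct and lie outside $p(E)$. This can be done for one $e$ at a time: a random choice of $a(e)$ and $b(e)$ fails with probability at most $(12|E|+3)/n$.

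*Exchanges.* Introduce one colour for each index $j$, one for each $e\in E$, and one further colour $*$. An *exchange* $(i,P;i',Q)$ consists of two colours $i,i'$ and two disjoint sets $P,Q$ of symbols with the same size and the same sum. We use the following exchanges:
$$
\begin{aligned}
&\bigl(j,\ \{p(e),a(e)\};\ \ e,\ \{b(e),c(e)\}\bigr)&&\text{for }e\in S_j,\\
&\bigl(j,\ \{b(e),c(e)\};\ \ e,\ \{p(e),a(e)\}\bigr)&&\text{for }e\in S_j',\\
&\bigl(j,\ b(S_j)\cup c(S_j)\cup a(S_j');\ \ *,\ a(S_j)\cup b(S_j')\cup c(S_j')\bigr)&&\text{for each }j.
\end{aligned}
$$
In the last line the two sums agree because $\sum_{e\in S_j\cup S_j'}p(e)=0$.

*Realizing an exchange.* For each exchange we find partial transversals $M_P$ and $M_Q$ of $C$, with symbol sets $P$ and $Q$, on the same rows and columns. Split $(P,Q)$ into minimal nonempty pairs of subsets with equal size and equal sum. For such a pair $\{p_1,\dots,p_k\}$, $\{q_1,\dots,q_k\}$, choose $z\in V$ and put
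$$x_1=z,\qquad y_l=x_l+p_l,\qquad x_{l+1}=y_l+q_l\qquad(1\le l\le k).$$
Then $x_{k+1}=x_1$. By minimality, $x_1,\dots,x_k$ are distinct, and so are $y_1,\dots,y_k$. Put the cells $(x_l,y_l)$ in $M_P$ and the cells $(x_{l+1},y_l)$ in $M_Q$.

The set $E$ and all the exchanges together use at most $8|E|$ rows and $8|E|$ columns, and $k\le3|E|$. So by avoiding at most $48|E|^2$ values of $z$, we can make the new rows and columns different from those of $E$ and from all those used earlier.

*The two partitions.* Give the cells of $S_j$ colour $j$. For each exchange $(i,P;i',Q)$, give $M_P$ colour $i$ and $M_Q$ colour $i'$. Call the colour classes $A_i$. Define $A_i'$ in the same way, but with the colours of $M_P$ and $M_Q$ interchanged in every exchange.

Both families partition the same $15|E|$ cells. The sets $A_i$ and $A_i'$ use the same rows and columns, without repetition. From the list of exchanges, the symbols of $A_i$ in $C$ and the symbols of $A_i'$ in $L$ are both as follows, again without repetition.

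| Colour | Symbols |
|---|---|
| $j$ | $p(e),a(e),b(e),c(e)$ for all $e\in S_j\cup S_j'$ |
| $e$ | $p(e),a(e),b(e),c(e)$ |
| $*$ | $a(e),b(e),c(e)$ for all $e\in E$ |

Apply Lemma 11 to the sets $A_i$. In the resulting partition of $C$, replace each $A_i$ by $A_i'$. This gives a partition of $L$ into transversals. ∎

### 6.2 The reduction

Let $G$ be a balanced tripartite graph with $N$ vertices and $3m$ edges. Let $n$ be the least power of $4$ exceeding $10^7N^5$.

Choose vectors $g_v\in V$ for the vertices greedily, so that no nonempty set of at most six of them sums to zero. For an edge $f=uv$, put $\delta_f=g_u+g_v$. The $\delta_f$ are distinct and nonzero. Three of them sum to zero exactly when their edges form a triangle.

Call the $2m$ edges that meet $V_0$ *anchored*. For each edge $f$, take a subsquare
$$I_f=\{x_f,x_f+\delta_f\}\times\{y_f,y_f+\delta_f\}$$
of $C$. Set $x_f=0$ for the anchored edges. Choose the other $x_f$, and then all the $y_f$, greedily so that no two of these subsquares share a line, except that the anchored ones share row $0$. Each choice has to avoid at most $24m$ values.

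Let $L$ be obtained from $C$ by interchanging the two symbols in every $I_f$. This changes $12m$ cells, of which $4m$ lie in row $0$. We show that $L$ has an orthogonal mate if and only if $G$ has a $4$-cover.

*Suppose that $L$ is partitioned into transversals.* The function $\Delta(x,y)=L(x,y)+x+y$ equals $\delta_f$ on $I_f$ and vanishes elsewhere. It sums to zero on every transversal, because $\sum_{v\in V}v=0$. Any two cells of one $I_f$ share a line, so a transversal contains at most one of them. Hence a transversal that contains a changed cell contains at least three.

The $4m$ changed cells in row $0$ lie in $4m$ different transversals. There are only $12m$ changed cells. So each of these transversals contains exactly three, and together they contain all the changed cells. Each such triple corresponds to a triangle of $G$. Since $|I_f|=4$, these triangles form a $4$-cover.

*Suppose that $G$ has a $4$-cover.* Every triangle contains exactly two anchored edges. Form a multigraph whose vertices are the anchored edges, and whose edges are the triangles of the cover, counted with multiplicity. It is $4$-regular, so it has an orientation with all in-degrees and out-degrees equal to $2$.

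Assign to each triangle of the cover one cell of $I_f$ for each of its three edges $f$. Use a cell in row $0$ when $f$ is the head of the triangle in this orientation, and a cell outside row $0$ otherwise. By the degree conditions, we can use every changed cell exactly once.

Each resulting triple has distinct rows and distinct columns. Its six old and new symbols are distinct, and their sum is the sum of the three $\delta_f$, which is zero. Also $10^5(12m)^2\le n$. By Lemma 12, $L$ has an orthogonal mate.

The construction takes polynomial time, so Lemma 9 with $\lambda=4$ proves Theorem 3. ∎

## References

1. C. Bowtell and R. Montgomery, *Almost every Latin square has a decomposition into transversals*, arXiv:2501.05438.
2. C. J. Colbourn, *The complexity of completing partial Latin squares*, Discrete Appl. Math. 8 (1984).
3. A. Drápal, *On a planar construction of quasigroups*, Czechoslovak Math. J. 41 (1991).
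4. J. Egan and I. M. Wanless, *Latin squares with no small odd plexes*, J. Combin. Des. 16 (2008).
5. J. S. Ellenberg and D. Gijswijt, *On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression*, Ann. of Math. 185 (2017).
6. A. B. Evans, *Latin squares without orthogonal mates*, Des. Codes Cryptogr. 40 (2006).
7. A. Ghafari and I. M. Wanless, *Latin squares whose transversals share many entries*, arXiv:2412.12466.
8. I. Holyer, *The NP-completeness of some edge-partition problems*, SIAM J. Comput. 10 (1981).
9. R. M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, 1972.
10. P. Keevash, *The existence of designs*, arXiv:1401.3665.
11. V. B. Le and F. Pfender, *Complexity results for rainbow matchings*, Theoret. Comput. Sci. 524 (2014).
12. J. Lee, *The dimension of multi-index assignment polytopes and Latin-square transversal polytopes, via association schemes*, arXiv:2611.12780.
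13. R. Montgomery, *A proof of the Ryser–Brualdi–Stein conjecture for large even $n$*, arXiv:2310.19779.
14. A. Müyesser and A. Pokrovskiy, *A random Hall–Paige conjecture*, Invent. Math. (2025); arXiv:2204.09666.
15. K. Pula, *A generalization of plexes of Latin squares*, arXiv:1008.0176.
16. P. Rodney, duplex conjecture, in C. J. Colbourn and J. H. Dinitz (eds.), The CRC Handbook of Combinatorial Designs, CRC Press, 1996, p. 105.
17. I. M. Wanless, *A generalisation of transversals for Latin squares*, Electron. J. Combin. 9 (2002), R12.
18. I. M. Wanless, *Transversals in Latin squares*, Quasigroups Related Systems 15 (2007); arXiv:0903.5142.
19. I. M. Wanless and B. S. Webb, *The existence of Latin squares without orthogonal mates*, Des. Codes Cryptogr. 40 (2006).
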